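\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Classifying the Vacuum Alignments of Type I Seesaw with $A_4$ Flavor Symmetry From Neutrino Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the type I seesaw model with $A_4$ flavor symmetry in which one triplet and three singlet flavons generate the right handed neutrino masses. Earlier work examined seventeen triplet vacuum alignments numerically, with the two charged lepton phases held fixed. We restore these phases and treat the problem analytically. For real alignments we find linear identities among the elements of $(M_\nu M_\nu^\dagger)^{-1}$, which do not involve the Majorana phases. They exclude $(0,1,0)$ and $(0,0,1)$ for all masses and both hierarchies, and $(1,2,1)$ for all masses with normal hierarchy. For five more alignments we derive lower bounds on the lightest mass between $5$ and $23$ meV. We then show that, for normal hierarchy with $m_1\le5$ meV and oscillation parameters in their present $3\sigma$ ranges, exactly eight of the seventeen alignments are possible. This mass range contains every spectrum allowed by the DESI bound $\sum m_i<0.0642$ eV. The exclusions hold for all phases and extend to continuous families of alignments. For $(1,0,0)$ we also obtain an exact sum rule, which forces leptonic CP violation in this mass range.
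\end{abstract}
\maketitle

\section{Introduction}
Neutrino oscillation parameters are now known well enough to test flavor models in detail. Table \ref{tab:data} lists the $3\sigma$ ranges of NuFIT 7.0 \cite{nufit}, which includes the recent JUNO data \cite{juno}. That analysis prefers the normal hierarchy (NH) to the inverted one (IH). Cosmology limits the absolute scale: DESI and CMB data give $\sum m_i<0.0642$ eV at $95\%$ confidence in $\Lambda$CDM \cite{desi}. Together with table \ref{tab:data}, this requires NH and $m_1<5$ meV.

\begin{table}[htb]
\begin{tabular}{|c|c|c|}
\hline
Parameters & NH & IH\\ \hline
$\Delta m^2_{21}/\text{meV}^2$ & $72.41-76.62$ & $72.29-76.53$\\
$|\Delta m^2_{3\ell}|/\text{meV}^2$ & $2469-2563$ & $2462-2574$\\
$\sin^2\theta_{12}$ & $0.2875-0.3212$ & $0.2872-0.3208$\\
$\sin^2\theta_{23}$ & $0.441-0.581$ & $0.443-0.587$\\
$\sin^2\theta_{13}$ & $0.02069-0.02400$ & $0.02086-0.02405$\\
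$\delta$ & $117^\circ-406^\circ$ & $209^\circ-346^\circ$\\ \hline
\end{tabular}
\caption{$3\sigma$ ranges from \cite{nufit} (variant ATM-IC23), with $\ell=1$ for NH and $\ell=2$ for IH.}
\label{tab:data}
\end{table}

The group $A_4$ is the simplest flavor symmetry with a triplet representation \cite{A4}. Chen, Huang, O'Bryan, Wijangco and Yu \cite{chen} wrote down the general $A_4$ seesaw with a triplet and three singlet flavons. They listed seventeen alignments of the triplet vacuum expectation value (vev) and scanned them, mostly with CP conserving phases. Kalita and Borah \cite{KB} allowed general Dirac and Majorana phases. They solved the alignment conditions numerically for $(m_{\rm lightest},\delta,\alpha,\beta)$ and then used leptogenesis to select among the solutions.

Both works identify the neutrino diagonalizing matrix with the standard parametrization of the mixing matrix. This fixes two phases on which the alignment conditions depend, so a scan of this kind cannot exclude an alignment. The role of such phases is known from texture studies. In particular, Dev, Gautam and Singh \cite{dev} kept them in a study of mass matrices with two equal pairs of cofactors, a class that contains the alignments $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. The alignment $(1,1,1)$ gives trimaximal mixing \cite{lam} and is already known to conflict with JUNO \cite{dutta}. We know of no classification of the seventeen alignments that covers all phases.

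Here we give such a classification. \emph{For NH with $m_1\le5$ meV and parameters in the ranges of table \ref{tab:data}, the model has a solution for the eight alignments}
\begin{equation}
(1,0,0),\ (2,1,1),\ (-2,1,1),\ (-1,1,1),\ (1,1,-1),\ (1,-1,1),\ (1,0,1),\ (1,1,0),
\label{eight}
\end{equation}
\emph{and for none of the other nine.} Four of the nine have no NH solution at any mass. The exclusions follow from exact identities and inequalities, and the eight solutions are constructed explicitly. No numerical scan is used.

This paper is organized as follows. Section \ref{sec:model} describes the model, and section \ref{sec:lepto} recalls why leptogenesis does not restrict it. Section \ref{sec:analysis} contains the analysis of the alignments, and section \ref{sec:conclude} collects the results. The explicit solutions are in the appendix.

\section{Type I Seesaw with $A_4$ Flavor Symmetry}
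\label{sec:model}
We use the model of \cite{chen,KB}. The lepton doublets and the right handed neutrinos are $A_4$ triplets, and the charged lepton mass matrix is diagonal. With triplet vev $(\phi_a,\phi_b,\phi_c)$ and singlet vev's $\eta,\chi,\psi$, all complex,
\begin{equation}
M_D=\lambda_Nv\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
M_{RR}=\Lambda_{RR}\begin{pmatrix}
\frac23\phi_a+\eta&-\frac13\phi_c+\psi&-\frac13\phi_b+\chi\\
-\frac13\phi_c+\psi&\frac23\phi_b+\chi&-\frac13\phi_a+\eta\\
-\frac13\phi_b+\chi&-\frac13\phi_a+\eta&\frac23\phi_c+\psi\end{pmatrix}.
\end{equation}
The light neutrino mass matrix is $M_\nu=-M_DM_{RR}^{-1}M_D^T=U\,\text{diag}(m_i)\,U^T$. It is convenient to work with
\begin{equation}
W=(M_\nu^*)^{-1}=U\,\text{diag}(1/m_i)\,U^T,\qquad K=WW^\dagger=U\,\text{diag}(h_i)\,U^\dagger,\qquad h_i=\frac1{m_i^2}.
\end{equation}
Up to a constant, $W$ is $M_{RR}^*$ with the second and third rows and columns exchanged. Therefore
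\begin{equation}
W=\begin{pmatrix}b_e+kn_e&b_\tau&b_\mu\\ b_\tau&b_\mu+kn_\mu&b_e\\ b_\mu&b_e&b_\tau+kn_\tau\end{pmatrix},
\qquad (n_e,n_\mu,n_\tau)\propto(\phi_a^*,\phi_c^*,\phi_b^*).
\label{W}
\end{equation}
Here $k$ measures the size of the triplet vev, and the singlet vev's make $b_e,b_\mu,b_\tau$ arbitrary complex numbers. Alignments are always quoted in the order $(\phi_a,\phi_b,\phi_c)$. Letting $(\alpha,\beta,\gamma)$ denote three distinct flavors from now on, the whole content of an alignment is
\begin{equation}
\Phi_\alpha\equiv W_{\alpha\alpha}-W_{\beta\gamma}=k\,n_\alpha,\qquad \alpha=e,\mu,\tau.
\label{cond}
\end{equation}

In the basis where \eqref{W} holds, $U$ is a general unitary matrix. Let $V$ be the standard mixing matrix without Majorana phases. Then
\begin{equation}
W=DV\,\text{diag}(w_1,w_2,w_3)\,V^TD,\qquad D=\text{diag}(1,e^{i\rho_\mu},e^{i\rho_\tau}),\qquad |w_i|=1/m_i,
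\label{param}
\end{equation}
and the relative phases of the $w_i$ are the Majorana phases. The phases $\rho_\mu,\rho_\tau$ can be absorbed in the charged lepton fields and are not observable. They do enter \eqref{cond}, so they must be left free. The choice $D=1$ of \cite{chen,KB} selects a slice of the model that depends on the phase convention for $V$. For a fixed alignment, \eqref{W} has seven real parameters besides an overall phase. An alignment thus gives two relations among the nine observables, and not four.

\section{Leptogenesis}
\label{sec:lepto}
In the mass basis of the right handed neutrinos $M_D$ is multiplied by a unitary matrix, so that
\begin{equation}
M_D^\dagger M_D=|\lambda_N|^2v^2\,{\bf 1}.
\end{equation}
Every term of the one loop CP asymmetry of the $i$th heavy neutrino, flavored or not, contains a factor $(M_D^\dagger M_D)_{ij}$ or $(M_D^\dagger M_D)_{ji}$ with $j\ne i$. The asymmetries therefore vanish for every alignment. This fact is well known \cite{zero}, and it implies that the nonzero asymmetries reported in \cite{KB} do not follow from the formulas used there. Leptogenesis needs further input, such as higher dimensional operators \cite{zero}, renormalization group effects \cite{rge} or flavon interactions \cite{flavon}. We therefore use neutrino data alone to constrain the alignments.

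\section{Analysis of the Alignments}
\label{sec:analysis}
We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and denote the columns of $U$ by $u_i$. Masses are in meV, and the hierarchy is normal unless stated otherwise. Table \ref{tab:data} gives
\begin{equation}
|U_{e1}|^2\ge0.6625,\qquad |U_{e2}|^2\le0.3146,\qquad |U_{e3}|^2\le0.024,\qquad \tan\theta_{13}\le0.15682 .
\label{erow}
\end{equation}

\subsection{General solution}
For a vector $u$, define $Q(u)$ by $Q(u)_\alpha=u_\alpha^2-u_\beta u_\gamma$, and let $Q_i$ be its value on the $i$th column of $DV$. Equation \eqref{cond} reads $\sum_iw_iQ_i=kn$. This is a pair of homogeneous linear equations for the $w_i$. When they are independent, the solution is
\begin{equation}
w_1:w_2:w_3=\det(n,Q_2,Q_3):\det(n,Q_3,Q_1):\det(n,Q_1,Q_2).
\label{cramer}
\end{equation}
This is the inversion used in \cite{chen}, with $D$ restored. Setting $z=w_2/w_1$ and $y=w_3/w_1$, the data require
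\begin{equation}
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{|z|^{-2}-1}{|y|^{-2}-1},\qquad m_1^2=\frac{\Delta m^2_{21}}{|z|^{-2}-1}.
\label{ratio}
\end{equation}
For given mixing angles, the first relation is one condition on the three phases $(\delta,\rho_\mu,\rho_\tau)$. To exclude an alignment we must control all three.

\subsection{Identities independent of the Majorana phases}
Let $n$ be real, as it is for all seventeen alignments. Define $\xi_\alpha=\text{Re}(k^*b_\alpha)$, $\sigma=\sum_\alpha|b_\alpha|^2$ and $\sigma'=\text{Re}(b_eb_\mu^*+b_\mu b_\tau^*+b_\tau b_e^*)$. Multiplying \eqref{W} by its adjoint gives
\begin{equation}
K_{\alpha\alpha}=\sigma+2n_\alpha\xi_\alpha+|k|^2n_\alpha^2,\qquad
\text{Re}\,K_{\alpha\beta}=\sigma'+(n_\alpha+n_\beta)\xi_\gamma .
\label{K}
\end{equation}
In two situations $\sigma$, $\sigma'$ and the $\xi_\alpha$ can all be eliminated.

First, suppose that $n_\beta=n_\gamma$. Then $K_{\beta\beta}-K_{\gamma\gamma}=2n_\beta(\xi_\beta-\xi_\gamma)$ and $\text{Re}(K_{\alpha\beta}-K_{\alpha\gamma})=-(n_\alpha+n_\beta)(\xi_\beta-\xi_\gamma)$. Hence
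\begin{equation}
(n_\alpha+n_\beta)(K_{\beta\beta}-K_{\gamma\gamma})+2n_\beta\,\text{Re}(K_{\alpha\beta}-K_{\alpha\gamma})=0.
\label{id1}
\end{equation}

Second, for any real $n$,
\begin{multline}
K_{\mu\mu}+K_{\tau\tau}-2K_{ee}+2\,\text{Re}(K_{e\mu}+K_{e\tau})-4\,\text{Re}\,K_{\mu\tau}\\
=|k|^2(n_\mu^2+n_\tau^2-2n_e^2)+2(n_e+n_\mu+n_\tau)(\xi_\mu+\xi_\tau-2\xi_e).
\end{multline}
With the unit vector $f=(1,-2,-2)^T/3$, the left side equals $3\,\text{Tr}K-\frac92(K_{ee}+f^\dagger Kf)$. So if $n_e+n_\mu+n_\tau=0$,
\begin{equation}
\tfrac13|k|^2(n_\mu^2+n_\tau^2-2n_e^2)=\text{Tr}K-\tfrac32\left(K_{ee}+f^\dagger Kf\right).
\label{id2}
\end{equation}

We shall apply \eqref{id1} in the following form. If $G(u)=u^\dagger\Gamma u$ with $\Gamma$ hermitian and traceless, unitarity gives $\sum_iG(u_i)=0$. A relation $\text{Tr}(\Gamma K)=0$ is then equivalent to
\begin{equation}
\zeta\,G(u_1)=G(u_3),\qquad \zeta=\frac{h_1-h_2}{h_2-h_3}=\frac{\Delta m^2_{21}}{\Delta m^2_{32}}\,\frac{m_3^2}{m_1^2}.
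\label{zeta}
\end{equation}
For NH $\zeta>0$, while for IH $-0.032<\zeta<0$.

\subsection{The alignments $(1,1,1)$, $(0,1,0)$ and $(0,0,1)$}
For $(1,1,1)$ the three row sums of $W$ are equal, so $(1,1,1)^T$ is an eigenvector of $K$. The masses are distinct, hence some $|U_{ei}|^2$ equals $1/3$. This contradicts table \ref{tab:data} for both hierarchies, in agreement with \cite{dutta}.

For $(0,1,0)$ and $(0,0,1)$ we have $n_e=n_\gamma=0$, with $\gamma=\mu$ and $\gamma=\tau$ respectively. Equation \eqref{id1} reduces to $K_{ee}=K_{\gamma\gamma}$, and \eqref{zeta} becomes
\begin{equation}
\zeta\left(|U_{e1}|^2-|U_{\gamma1}|^2\right)=|U_{e3}|^2-|U_{\gamma3}|^2 .
\end{equation}
In both hierarchies the bracket lies between $0$ and $1$, and the right side is below $-0.37$. The left side is positive for NH and above $-0.032$ for IH. These two alignments are thus excluded for all masses and both hierarchies.

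\subsection{The alignments $(1,2,1)$ and $(1,1,2)$}
We treat the families $(1,r,1)$ and $(1,1,r)$ with $r\ge2$ or $r\le-4$. Here $n_e=n_\gamma=1$ and $n_\alpha=r$, where $(\alpha,\gamma)=(\tau,\mu)$ for the first family and $(\mu,\tau)$ for the second. By \eqref{id1}, equation \eqref{zeta} holds with
\begin{equation}
G(u)=\tfrac32\left(|u_e|^2-|u_\gamma|^2\right)+\frac{3}{1+r}\,\text{Re}\left[u_\alpha(u_e-u_\gamma)^*\right].
\end{equation}
Since $|3/(1+r)|\le1$, for all phases
\begin{align}
G(u_1)&\ge\left(|U_{e1}|+|U_{\gamma1}|\right)\left[\tfrac32|U_{e1}|-\tfrac32|U_{\gamma1}|-|U_{\alpha1}|\right],\label{G1}\\
G(u_3)&\le\left(|U_{e3}|+|U_{\gamma3}|\right)\left[\tfrac32|U_{e3}|-\tfrac32|U_{\gamma3}|+|U_{\alpha3}|\right].\label{G3}
\end{align}
The Cauchy--Schwarz inequality gives $\frac32|U_{\gamma1}|+|U_{\alpha1}|\le[\frac{13}4(1-|U_{e1}|^2)]^{1/2}<1.0474$. With $|U_{e1}|>0.8139$, we obtain $G(u_1)>0.14$. A solution therefore needs $G(u_3)>0$.

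For $(1,r,1)$ the square bracket in \eqref{G3} is $c_{13}(\frac32\tan\theta_{13}-\frac32s_{23}+c_{23})$. It is negative, because
\begin{equation}
\tfrac32\tan\theta_{13}-\tfrac32s_{23}+c_{23}<0.2353-0.9961+0.7477<0.
\end{equation}
This family, and in particular $(1,2,1)$, has no NH solution at any mass.

For $(1,1,r)$ the bracket is $c_{13}(\frac32\tan\theta_{13}-\frac32c_{23}+s_{23})$. It is negative for $s_{23}^2\le0.566$. For $0.566<s^2_{23}\le0.581$ it is below $0.0266$, and the prefactor is below $0.814$. So $\zeta<0.0266\times0.814/0.14<0.155$. On the other hand,
\begin{equation}
\zeta=\frac{\Delta m^2_{21}}{\Delta m^2_{32}}\left(1+\frac{\Delta m^2_{31}}{m_1^2}\right)>0.028+\frac{72.41}{m_1^2}.
\end{equation}
This family, and in particular $(1,1,2)$, thus requires $s_{23}^2>0.566$ and $m_1>23$ meV.

\subsection{The alignments $(0,1,1)$ and $(0,1,-1)$}
We next bound $|\Phi_e|$ from below, for an arbitrary complex alignment. Write $V=R_{23}P_\delta OP_\delta^*$, where $O=R_{13}R_{12}$ is real and $P_\delta=\text{diag}(1,1,e^{i\delta})$. Let $X=O\,\text{diag}(w_1,w_2,w_3')\,O^T$ with $w_3'=e^{-2i\delta}w_3$, and set
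\begin{equation}
p=c_{12}^2w_1+s_{12}^2w_2,\qquad q=s_{12}^2w_1+c_{12}^2w_2 .
\end{equation}
Then $X_{22}=q$, $X_{33}=s_{13}^2p+c_{13}^2w_3'$ and $X_{23}=s_{12}c_{12}s_{13}(w_1-w_2)$. Equation \eqref{param} gives
\begin{equation}
W_{ee}=c_{13}^2p+s_{13}^2w_3',\qquad
|W_{\mu\tau}|=\left|s_{23}c_{23}(e^{2i\delta}X_{33}-X_{22})+\cos2\theta_{23}\,e^{i\delta}X_{23}\right| .
\end{equation}
Using $s_{23}c_{23}\le\frac12$ and $A=1-\frac32s_{13}^2$, the triangle inequality yields
\begin{equation}
|\Phi_e|\ge A|p|-\frac{|q|}2-\frac{1+s_{13}^2}{2m_3}-|\cos2\theta_{23}|\,s_{12}c_{12}s_{13}\left(\frac1{m_1}+\frac1{m_2}\right).
\end{equation}
The difference $|p|^2-|q|^2=\cos2\theta_{12}\,(h_1-h_2)$ is positive and independent of all phases. Moreover,
\begin{equation}
\left(A|p|-\tfrac12|q|\right)^2-\left(A^2-\tfrac14\right)\left(|p|^2-|q|^2\right)=\left(\tfrac12|p|-A|q|\right)^2\ge0 .
\end{equation}
Hence $A|p|-\frac12|q|\ge[(A^2-\frac14)\cos2\theta_{12}(h_1-h_2)]^{1/2}$. We now insert $A\ge0.964$, $\cos2\theta_{12}\ge0.3576$, $|\cos2\theta_{23}|\le0.162$ and $s_{12}c_{12}s_{13}\le0.0724$. With $t_i=m_1/m_i$,
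\begin{equation}
m_1|\Phi_e|\ge0.4928\sqrt{1-t_2^2}-0.512\,t_3-0.0118\,(1+t_2).
\label{lower}
\end{equation}
The right side decreases with $t_2$ and $t_3$. For $m_1\le18$ meV we have $t_2\le0.9041$ and $t_3\le0.3406$, so it exceeds $0.013$. Every alignment with $\phi_a=0$ has $\Phi_e=0$, and therefore requires $m_1>18$ meV. This covers $(0,1,1)$ and $(0,1,-1)$.

\subsection{The alignments $(1,-2,1)$ and $(1,1,-2)$}
Consider any real alignment with $n_e=1$, $n_\mu+n_\tau=-1$ and $n_\mu^2+n_\tau^2\ge5$. Then $k=\Phi_e$. Suppose that $m_1\le5$ meV, so that $t_2\le0.5067$ and $t_3\le0.1002$. Equation \eqref{lower} gives $m_1|k|>0.355$, that is,
\begin{equation}
m_1^2|k|^2>0.126 .
\label{klow}
\end{equation}

An upper bound comes from \eqref{id2}, whose left side is at least $|k|^2$. By the Cauchy--Schwarz inequality, $\frac19=|f_e|^2\le(f^\dagger Kf)(K^{-1})_{ee}$. Here $(K^{-1})_{ee}=\sum_i|U_{ei}|^2m_i^2=m_\beta^2$ is the square of the beta decay mass. Thus
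\begin{equation}
|k|^2\le\sum_i\frac{1-\frac32|U_{ei}|^2}{m_i^2}-\frac1{6m_\beta^2}.
\label{upper}
\end{equation}
Since $\sum_i|U_{ei}|^2=1$, the sum is largest when $|U_{e1}|^2$ is smallest and $|U_{e3}|^2$ is largest. By \eqref{erow}, $m_1^2$ times the sum is at most $0.0063+0.5298\,t_2^2+0.964\,t_3^2$.

Put $T=m_1^2/(m_1^2+72.41)$, so that $t_2^2\le T\le0.2567$. We also have
\[
m_\beta^2=m_1^2+|U_{e2}|^2\Delta m^2_{21}+|U_{e3}|^2\Delta m^2_{31}\le m_1^2+85.7,
\]
which gives $m_1^2/(6m_\beta^2)\ge0.1408\,T$. Altogether,
\begin{equation}
m_1^2|k|^2\le0.0063+0.389\,T+0.964\,t_3^2<0.116 .
\end{equation}
This contradicts \eqref{klow}. These alignments, which include $(1,-2,1)$ and $(1,1,-2)$, require $m_1>5$ meV.

\subsection{The remaining alignments}
We have now excluded nine alignments for $m_1\le5$ meV. Appendix \ref{app} constructs a solution in this range for each of the eight in \eqref{eight}, which completes the classification.

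For $(1,0,0)$ the identity \eqref{id1} is also a prediction. It gives $K_{\mu\mu}=K_{\tau\tau}$, so \eqref{zeta} holds with $G(u)=|u_\mu|^2-|u_\tau|^2$. In the standard parametrization,
\begin{align}
G(u_1)&=\cos2\theta_{23}\,(s_{12}^2-c_{12}^2s_{13}^2)+\sin2\theta_{12}\sin2\theta_{23}\,s_{13}\cos\delta,\nonumber\\
G(u_3)&=-c_{13}^2\cos2\theta_{23}.\nonumber
\end{align}
We obtain, for either hierarchy, the exact sum rule
\begin{equation}
\cos\delta=-\frac{\cot2\theta_{23}}{s_{13}\sin2\theta_{12}}\left[s_{12}^2-c_{12}^2s_{13}^2+c_{13}^2\,\frac{\Delta m^2_{32}}{\Delta m^2_{21}}\,\frac{m_1^2}{m_3^2}\right].
\label{sumrule}
\end{equation}
For NH with $m_1\le5$ meV, the bracket lies between $0.27$ and $0.65$, and $0.130<s_{13}\sin2\theta_{12}<0.145$. So $\cos\delta=-C\cot2\theta_{23}$ with $1.8<C<5$. The sign of $\cos\delta$ is that of $s_{23}^2-\frac12$. Since $|\cot2\theta_{23}|<0.165$, we also have $|\cos\delta|<0.83$, and CP must be violated.

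\section{Results and Conclusion}
\label{sec:conclude}
We have studied the triplet vacuum alignments of the general $A_4$ type I seesaw with all phases left free. Table \ref{tab:summary} summarizes the results. For NH with $m_1\le5$ meV, exactly eight of the seventeen alignments fit the $3\sigma$ ranges. Seven of them do so with $\theta_{12}$, $\theta_{13}$ and the mass splittings near their best fit values, and with $\sum m_i<0.0642$ eV. The eighth, $(-1,1,1)$, is marginal: our solution has $\theta_{12}$, $\theta_{13}$ and the splittings near the edges of their ranges, and we show only that $\sum m_i<0.065$ eV.

\begin{table}[htb]
\begin{tabular}{|l|l|}
\hline
$(\phi_a,\phi_b,\phi_c)$ & Result (NH unless stated)\\ \hline\hline
$(1,0,0),\ (2,1,1),\ (-2,1,1)$ & solution with $1<m_1<3$ meV\\
$(1,1,-1),\ (1,-1,1)$ & solution with $m_1\simeq3.7$ meV\\
$(1,0,1),\ (1,1,0)$ & solution with $m_1\simeq3.8$ meV\\
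$(-1,1,1)$ & solution with $4<m_1<5$ meV\\ \hline\hline
$(1,-2,1),\ (1,1,-2)$ & requires $m_1>5$ meV, $\sum m_i>0.0648$ eV\\
$(0,1,1),\ (0,1,-1)$ & requires $m_1>18$ meV, $\sum m_i>0.090$ eV\\
$(1,1,2)$ & requires $m_1>23$ meV, $\sum m_i>0.10$ eV, $s_{23}^2>0.566$\\
$(1,2,1)$ & no solution\\
$(0,1,0),\ (0,0,1),\ (1,1,1)$ & no solution for NH or IH\\ \hline
\end{tabular}
\caption{Summary for the seventeen alignments. The upper block gives examples. The lower block holds for all phases and all values in table \ref{tab:data}.}
\label{tab:summary}
\end{table}

The equations solved in \cite{KB} are the special case $D=1$ of ours, so our exclusions apply to them too. The argument against $(0,1,0)$ and $(0,0,1)$ uses only coarse features of the mixing matrix that were established in 2015. The solutions reported there for these two alignments therefore cannot be exact. Conversely, $(2,1,1)$ appears there for NH only with $m_1\simeq17-18$ meV, whereas it is possible below $3$ meV.

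The four exclusions in the last two rows of table \ref{tab:summary} rest on oscillation data alone. The other five become exclusions only with a bound on the absolute mass, and the cosmological bound weakens if dark energy evolves \cite{desi}. We do not claim that the mass bounds are optimal, and we have not classified the other fourteen alignments for IH. As in \cite{chen,KB}, we have worked at tree level, without renormalization group running, and have assumed the alignments without deriving them from a potential. Among the surviving alignments, $(1,0,0)$ can be tested directly by measuring $\delta$ and $\theta_{23}$ in \eqref{sumrule}.

\appendix
\section{Explicit solutions}
\label{app}
All solutions have $\theta_{23}=45^\circ$. We normalize $w_1=1$ and write $a=e^{i\rho_\mu}$, $b=e^{i\rho_\tau}$. We use two sets of inputs:
\begin{align*}
\text{I}:&\quad s_{12}^2=0.304,\quad s_{13}^2=0.0224,\quad \Delta m^2_{21}=74.5,\quad \Delta m^2_{31}=2514,\\
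\text{II}:&\quad s_{12}^2=0.321,\quad s_{13}^2=0.0210,\quad \Delta m^2_{21}=72.5,\quad \Delta m^2_{31}=2470.
\end{align*}
Once \eqref{cond} holds, $k$ and the $b_\alpha$, and hence all flavon vev's, are read off from \eqref{W}. In every case $\Phi_e\neq0$, so the triplet vev does not vanish.

\subsection{Alignments with $\phi_b=\phi_c$}
Take $\delta=270^\circ$, $z=\pm t_2$, $y=\pm t_3$ and $b=-a^*$. This is the $\mu-\tau$ reflection symmetric form of \cite{reflect}, for which $\Phi_e$ is real and $\Phi_\tau=\Phi_\mu^*$. From \eqref{param}, $\Phi_\mu=a^2P+a^*R$, where
\begin{align}
P&=\tfrac12\left[(s_{12}-ic_{12}s_{13})^2+(c_{12}+is_{12}s_{13})^2z+c_{13}^2y\right],\nonumber\\
R&=\tfrac{c_{13}}{\sqrt2}\left[s_{12}c_{12}(1-z)+is_{13}(c_{12}^2+s_{12}^2z+y)\right],\\
\Phi_e&=\tfrac12\left[3c_{12}^2c_{13}^2-1+(3s_{12}^2c_{13}^2-1)z+(1-3s_{13}^2)y\right].\nonumber
\end{align}
The alignment condition is $\Phi_\mu=g$, with $g=\Phi_e\,\phi_b/\phi_a$ real. It can be satisfied precisely when the cubic $Pa^3-ga+R$ has a root on the unit circle.

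Let $a_1,a_2,a_3$ be the roots, and put $d=|P|^2-|R|^2$. The Schur--Cohn determinant \cite{cohn}, which is the resultant of the cubic and its conjugate reciprocal up to a sign, is
\begin{equation}
{\cal D}=|P|^6\prod_{i,j}(1-a_ia_j^*)=d^3-d\,g^2\left(2|P|^2+|R|^2\right)+g^4|P|^2-2g^3\,\text{Re}(PR^2).
\end{equation}
The factors with $i\ne j$ form conjugate pairs. Where ${\cal D}\neq0$, it therefore has the sign of $\prod_i(1-|a_i|^2)$. This product is continuous in $m_1$, because $\text{Im}P=-s_{12}c_{12}s_{13}(1-z)$ never vanishes. If ${\cal D}$ has opposite signs at two values of $m_1$, some root has modulus one at an intermediate value. Table \ref{tab:D} shows such a sign change for each of the four alignments.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|c|r|}
\hline
Alignment&Set&$(z,y)$&$m_1$&$P$&$R$&$g$&$10^5\,{\cal D}$\\ \hline
$(1,0,0)$&I&$(t_2,t_3)$&1&$0.19361-0.06092i$&$0.28458+0.07858i$&$0$&$-9.7$\\
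&&&3&$0.28653-0.04624i$&$0.21601+0.08952i$&$0$&$+2.6$\\ \hline
$(2,1,1)$&I&$(t_2,t_3)$&1&$0.19361-0.06092i$&$0.28458+0.07858i$&$0.26184$&$+1.3$\\
&&&3&$0.28653-0.04624i$&$0.21601+0.08952i$&$0.26534$&$-50$\\ \hline
$(-2,1,1)$&I&$(-t_2,t_3)$&1&$0.11429-0.07677i$&$0.35860+0.07125i$&$-0.26808$&$+70$\\
&&&3&$0.06027-0.09145i$&$0.42717+0.06864i$&$-0.28314$&$-160$\\ \hline
$(-1,1,1)$&II&$(-t_2,-t_3)$&4&$-0.02882-0.09642i$&$0.46552+0.04687i$&$-0.47169$&$+210$\\
&&&5&$-0.06583-0.10191i$&$0.49204+0.04221i$&$-0.46470$&$-15$\\ \hline
\end{tabular}
\caption{Sign changes of ${\cal D}$. Rounding the inputs to five decimals changes $10^5\,{\cal D}$ by less than $0.3$.}
\label{tab:D}
\end{table}

\subsection{Alignments with $\phi_b\neq\phi_c$}
Take $\delta=180^\circ$ and the angles of set I. Equation \eqref{param} gives
\begin{align*}
W_{ee}&=0.680410+0.297190\,z+0.022400\,y,\\
W_{\mu\mu}&=a^2\,(0.090951+0.420249\,z+0.488800\,y),\\
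W_{\tau\tau}&=b^2\,(0.228639+0.282561\,z+0.488800\,y),\\
W_{e\mu}&=a\,(-0.248765+0.353403\,z-0.104638\,y),\\
W_{e\tau}&=b\,(0.394421-0.289783\,z-0.104638\,y),\\
W_{\mu\tau}&=ab\,(-0.144205-0.344595\,z+0.488800\,y).
\end{align*}

For $(1,1,-1)$ choose $\rho_\mu=6.8^\circ$ and $\rho_\tau=0$. The conditions $\Phi_\tau-\Phi_e=0$ and $\Phi_\mu+\Phi_e=0$ are
\begin{align*}
(-0.34795+0.01238i)-(0.70772+0.08265i)\,z+(1.05566+0.07027i)\,y&=0,\\
(0.51758+0.03846i)+(1.33761+0.13962i)\,z+(0.11677+0.05706i)\,y&=0.
\end{align*}
Their solution is $z=-0.3927+0.0129i$, $y=0.0628-0.0380i$. By \eqref{ratio}, $\Delta m^2_{21}/\Delta m^2_{31}=0.0297$. For $\Delta m^2_{21}=74.5$ this means $\Delta m^2_{31}\simeq2511$ and $m_1\simeq3.69$ meV.

For $(1,0,1)$ choose $\rho_\mu=-47^\circ$ and $\rho_\tau=-141^\circ$. The conditions $\Phi_\tau=0$ and $\Phi_\mu-\Phi_e=0$ are
\begin{align*}
(0.21719+0.04171i)+(-0.18227+0.53485i)\,z+(0.17299+0.40159i)\,y&=0,\\
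(-0.23743+0.13742i)-(0.21047+0.64955i)\,z-(0.62186+0.48543i)\,y&=0.
\end{align*}
Their solution is $z=-0.0028+0.4017i$, $y=0.0667+0.0359i$, with $\Delta m^2_{21}/\Delta m^2_{31}=0.0300$. For $\Delta m^2_{21}=74.5$ this means $\Delta m^2_{31}\simeq2485$ and $m_1\simeq3.79$ meV.

Both ratios lie well inside the allowed interval $0.0283-0.0310$, so rounding does not affect the conclusion. Finally, exchanging $\mu$ and $\tau$ exchanges $\phi_b$ and $\phi_c$, and maps $(\theta_{23},\delta)$ to $(90^\circ-\theta_{23},\delta+180^\circ)$ without changing the masses or the other angles. This gives solutions for $(1,-1,1)$ and $(1,1,0)$ with $\delta=360^\circ$, which is also within the range of table \ref{tab:data}.

\end{document}
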